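\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,url}

\title{Fewer Than $5.5^N$ Triangulations\\ for a Lattice Polygon with $N$ Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\def\endofpr{\hfill$\square$\par\medskip}
\def\Z{\mathbb{Z}}

\begin{document}

\maketitle

\begin{abstract}
We show that the number $f(m,n)$ of unimodular triangulations of the
$m\times n$ rectangle satisfies
\[
f(m,n)\ \le\ (11/2)^{mn}\ <\ 2^{2.46\,mn}.
\]
The base $11/2$ replaces Anclin's $8$ and the $6.854\ldots$ of Matou\v sek,
Valtr and Welzl. A corresponding bound holds for every lattice polygon.
\end{abstract}

Let $P$ be a simple polygon, convex or not, with vertices in $\Z^2$. By a
triangulation of $P$ we always mean a \textbf{unimodular} one, made of lattice
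triangles of area $\frac12$. We write $f(P)$ for their number, and $f(m,n)$
when $P=[0,m]\times[0,n]$.

Orevkov \cite{Ore99} proved $f(m,n)\le 64^{mn}$. Anclin \cite{Anc} showed that
$f(P)\le 2^{3I+B-3}$ if $P$ has $I$ interior and $B$ boundary lattice points,
whence $f(m,n)<8^{mn}$. For rectangles, Matou\v sek, Valtr and Welzl
\cite{MVW,Wel} lowered the base to
$\big(\frac{1+\sqrt5}2\big)^4=6.854\ldots\approx2^{2.777}$. We know their
result through \cite{Ore22,Ore24}; the second of these papers records it as
the best upper bound known.

\begin{thm}\label{thm:main}
A lattice polygon $P$ with $I$ interior and $B$ boundary lattice points
satisfies
\[
f(P)\ \le\ \Big(\frac{11}{2}\Big)^{I}\Big(\frac{25}{6}\Big)^{B-2}
\ <\ \Big(\frac{11}{2}\Big)^{|P\cap\Z^2|}.
\]
For all $m,n\ge1$ one has
\[
f(m,n)\ \le\ (11/2)^{mn}\ <\ 2^{2.46\,mn}.
\]
\end{thm}

\section*{The Two-Way Sweep}

From \cite{Anc} we take the idea of growing a triangulation $T$ along a sweep.
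Our sweep stops at the vertices rather than at the edge midpoints, and at an
interior vertex it reveals two triangles, each described by one integer. We
assign probabilities to these choices, as in Kraft's inequality. The gain
comes from sweeping both $T$ and its point reflection $-T$: the probabilities
are arranged so that a loss in one sweep is repaid in the other. All numerical
estimates can be checked by hand.

\medskip
\textsc{Notation}: The \textbf{height} $h(\xi,\eta):=\eta+\sqrt2\,\xi$ is
injective on $\Z^2$. The words ``lower'' and ``higher'' refer to $h$, for
points and for vectors. A lattice vector is \textbf{rising} if its height is
positive, and every edge is read as a rising vector. A triangle has a
\textbf{bottom} $p$, a \textbf{middle} $v$ and a \textbf{top} $q$. Its
\textbf{entry} is $v-p$ and its \textbf{exit} is $q-v$. Throughout, $z:=2/5$.

A \textbf{fan} is a sequence $(a_0,\dots,a_d)$, $d\ge0$, of primitive rising
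vectors such that the numbers $\det(a_l,a_{l+1})$ are all $1$ or all $-1$. We
identify it with the reversed sequence. Its members are ordered by direction,
and $a_{l-1}+a_{l+1}=b_la_l$ with integers $b_l\ge1$ for $0<l<d$. The fan is
\textbf{reduced} if all $b_l\ge2$. The following facts are classical, from the
theory of Hirzebruch--Jung continued fractions (compare \cite[\S2.6]{Ful}).
The two vectors in (c) span the minimal parallelogram of an edge, as used
in~\cite{CMSS}.

\begin{lemma}\label{lem:fan}
{\rm(a)} Every fan arises from a reduced fan, its \textbf{base}, by repeatedly
inserting between two neighbours their sum. The base is determined by the ends
$a_0,a_d$.

{\rm(b)} In a reduced fan with $d\ge1$, the higher end is the highest member.

{\rm(c)} A primitive rising vector $a$ is in exactly one way a sum $a'+a''$ of
rising vectors with $\det(a',a'')=1$. We call these the \textbf{parents} of $a$.
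\end{lemma}

\textsc{Proof}: (a) Deleting a member with $b_l=1$ leaves a fan, so a base
exists. Now let the fan be reduced, with $d\ge1$, and let $C$ be the set of
nonzero lattice vectors in the cone spanned by its ends. Each element of $C$
is a nonnegative integer combination of two neighbours. The linear form with
value $1$ at two given neighbours does not decrease as we move away from them
along the fan, since all $b_l\ge2$. So it is at least $1$ on $C$. Hence the
members are exactly those elements of $C$ that are not sums of two elements
of~$C$.

(b) The sequence $h(a_l)$ is convex.

(c) The condition $\det(a',a)=1$ fixes $a'$ modulo $a$, and exactly one
representative has $0<h(a')<h(a)$.
\endofpr

Let $T$ be a triangulation of $P$. The edges going up from a vertex split into
maximal sequences in which consecutive edges span a triangle of $T$. These are
the \textbf{out-fans} of the vertex. The edges arriving from below form its
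\textbf{in-fans} in the same way. An interior vertex has one fan of each kind,
whose bases we call its \textbf{out-base} and \textbf{in-base}, and it is the
middle of exactly two triangles. An edge is \textbf{basic} if it belongs to
the base of its out-fan, and \textbf{inserted} otherwise. Passing from $T$ to
the triangulation $-T$ of $-P$ exchanges in-fans with out-fans and entries
with exits, without changing the vectors.

Let $\Delta$ be a triangle of $T$ with bottom $p$, entry $y$ and exit $x$. Then
$y$ and $x+y$ are neighbours in an out-fan at $p$. Build this fan from its
base, and let $b$ be the first neighbour that $y$ has on the side of $\Delta$.
Thus $b$ is a neighbour of $y$ in the base if $y$ is basic, and a parent of
$y$ otherwise. The later neighbours of $y$ on this side are $b+y,b+2y,\dots$,
the last one being $x+y$. Define the \textbf{start} of $\Delta$ as the rising
vector
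\begin{equation}\label{eq:start}
x^\circ\ :=\ \begin{cases} b-y&\text{if } h(b)>h(y),\\
                           b  &\text{if } h(b)<h(y).\end{cases}
\end{equation}
As $x$ is rising, in both cases $x=x^\circ+t\,y$ with an integer
$t=t(\Delta)\ge0$, the \textbf{delay} of~$\Delta$.

The inserted edges of the fan that lie on this side of $y$ and have $y$ as
their lower parent are exactly the $t$ edges
$x^\circ+2y,\dots,x^\circ+(t+1)y$. We say that they \textbf{belong} to
$\Delta$. Every inserted edge $a$ belongs to exactly one triangle. Indeed, if
$y$ is its lower parent, then the final neighbour of $y$ on the side of $a$ is
higher than $y$, so the triangle between these two neighbours has entry $y$.
Therefore
\begin{equation}\label{eq:delay}
t(T)\ :=\ \sum_{\Delta\in T}t(\Delta)\ =\ \#\{\text{inserted edges of }T\}.
\end{equation}

The next definition is a vertex version of Anclin's haystacks.

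\begin{defn}
For $v\in P\cap\Z^2$, the \textbf{haystack} $H_v$ of $T$ is the set of
triangles of $T$ whose middle is lower than $v$.
\end{defn}

\begin{lemma}\label{lem:hay}
Given $P$ and $v$, the haystack $H_v$ determines all edges arriving at $v$
from below. It also determines the entry, the side (left or right of the entry
edge) and the start of each triangle with middle $v$. Hence these triangles
are determined by $H_v$ and their delays.
\end{lemma}

\textsc{Proof}: Let $p$ be lower than $v$. An edge going up from $p$ is the
left end of an out-fan exactly if on its left there lies the exterior of $P$
or a triangle with middle $p$; likewise on the right. The out-fans at $p$
occupy disjoint angular intervals, so $H_v$ determines their pairs of ends,
and by Lemma~\ref{lem:fan}(a) their bases. Consequently it determines the
starts and delays of its own triangles, and the inserted edges belonging to
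them. An inserted edge $[p,v]$ with lower parent $y$ belongs to a triangle
with middle $p+y$, and this point is lower than $v$. So all edges arriving at
$v$ are known.

A triangle at $v$ has middle $v$ exactly if one of the two rays from $v$ on
which $h$ is constant enters it. Whether such a triangle exists for a given
ray depends only on $P$. Its entry is the edge from below that makes the
smallest angle with the ray. Its start is then read off from the bases at the
lower end of this edge.
\endofpr

We now describe the choices at an interior vertex $v$. Let $(e_0,\dots,e_r)$
be its in-base, numbered so that $h(e_0)\le h(e_r)$, and let its out-base have
$s+1$ members. Let $\Delta,\Delta'$ be the two triangles with middle $v$, with
entries $e_0,e_r$ and exits $u,u'$. (If $r=0$, let $\Delta$ be the left one.)
Orient the plane so that $u',\dots,u,-e_0,\dots,-e_r$ is the positive cyclic
order of the edges around $v$, with $\Delta$ between $u$ and $-e_0$. Taking
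determinants in this orientation, we have
\[
\det(e_l,e_{l+1})=\det(e_0,u)=\det(u',e_r)=1,\qquad \det(u',u)\ge0 .
\]
So there are integers $i,j$ with
\[
\begin{array}{lll}
u=e_1+i\,e_0,\quad & u'=e_{r-1}+j\,e_r\quad &\text{if } r\ge1,\\[2pt]
u=a+i\,e_0,        & u'=a'+j\,e_0           &\text{if } r=0,
\end{array}
\]
where $a,a'$ are the parents of $e_0$, with $\det(a',a)=1$. We call $(r;i,j)$
the \textbf{type} of $v$. The starts of $\Delta$ and $\Delta'$ are given by the
same formulas with
\[
i^\circ:=i-t(\Delta),\qquad j^\circ:=j-t(\Delta')
\]
in place of $i,j$. By Lemma~\ref{lem:hay}, the haystack $H_v$ determines
$r,i^\circ,j^\circ$. Starts are rising, so Lemma~\ref{lem:fan}(b),(c) give
$j\ge j^\circ\ge0$. The types are further restricted as follows.
\begin{itemize}\itemsep=0pt
\item If $r=0$, then $i\ge i^\circ\ge0$.
\item If $r=1$, then $\det(u',u)=1-ij$, so $ij\le1$.
\item If $r\ge2$, then $i\le-1$ or the type is $(2;0,0)$. Indeed, for $i\ge0$
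the directions of $e_1,e_{r-1},u',u,e_1$ are weakly increasing within the
half-plane $h>0$, so they all coincide.
\end{itemize}

To each of these types we give a \textbf{weight} $w_r(i,j)$; all other triples
get weight $0$. Put
\[
\omega(0)=1,\quad\omega(1)=\tfrac97,\quad\omega(2)=\tfrac{25}{17},\quad
\omega(3)=1,\quad\omega(k)=\tfrac{10}{13}\ \ (k\ge4),\quad
\omega(-k)=1/\omega(k).
\]
The weights are
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l|l}
r & (i,j) & w_r(i,j)\\ \hline
0 & (0,0) & 59/45\\
  & \text{all others with } i,j\ge0 & 1/2\\ \hline
1 & ij=0,\ j\ge0 & \omega(i+j)\\
  & (1,1) & 225/118\\
  & i=-1,\ j\ge1 & 1/3\\
  & i\le-2,\ j\ge1 & z^{|i|}/2\\ \hline
\ge2 & (0,0),\text{ only for } r=2 & 2\\
  & (-1,0) & 6/5 \text{ if } r=2,\quad 2\text{ if } r\ge3\\
  & i\le-2,\ j=0 & 8/15\\
  & i\le-1,\ j\ge1 & 3/10
\end{array}
\]
Write $w(v)$ for the weight of the type of $v$ in $T$, and $w^*(v)$ for that of
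$-v$ in $-T$.

\begin{lemma}\label{lem:reflect}
Every interior vertex satisfies $w(v)\,w^*(v)\ge z^{r+s-2}$.
\end{lemma}

\textsc{Proof}: Let $(s;i^*,j^*)$ be the type of $-v$. By symmetry we may
assume $r\le s$.
\smallskip

\textbf{Case 1:} $r=0$. If $i=j=0$, the out-base is $(a,a')$ and $s=1$. The two
exits at $-v$ coincide, so $1-i^*j^*=0$ and $-v$ has type $(1;1,1)$. The
product is $\frac{59}{45}\cdot\frac{225}{118}=z^{-1}$. Otherwise the relation
$u+u'=(1+i+j)e_0$ shows that the out-base is $(u,e_0,u')$. Both exits at $-v$
equal $e_0$, so $-v$ has type $(2;0,0)$, and the product is $1$.
\smallskip

\textbf{Case 2:} $r=1$. Since $s\ge1$ we have $u\ne u'$, hence $ij\le0$.

Suppose $ij=0$, and put $k=i+j$. We can write $\{e_0,e_1\}=\{x,y\}$ so that
the pairs (entry, exit) at $v$ are $(x,y)$ and $(y,x+ky)$. Then $s=1$, the
in-base of $-v$ consists of $y$ and $x+ky$, and the pairs at $-v$ are
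$(y,(x+ky)-ky)$ and $(x+ky,y)$. So $\{i^*,j^*\}=\{-k,0\}$, and the product is
$\omega(k)\omega(-k)=1$.

Suppose $i=-k\le-1$ and $j\ge1$. Then the out-base is the reduced fan
\[
u=e_1-ke_0,\ \ \dots,\ \ e_1-e_0,\ \ e_1,\ \ e_0+je_1=u',
\]
with lower end $u$. The pairs at $-v$ are $(u,(u+e_0)-u)$ and $(u',e_1)$, so
$-v$ has type $(k+1;-1,0)$. The product is $\frac13\cdot\frac65=z$ for $k=1$,
and $z^k$ for $k\ge2$.
\smallskip

\textbf{Case 3:} $r,s\ge2$. If $j\ge1$, then $i\le-1$, and
$h(u)<h(e_1)<h(e_r)<h(u')$. So $u'$ is the higher end of the in-base of $-v$.
The corresponding exit $e_r$ is lower than $u'$, which forces $j^*=0$. Thus at
least one of $j,j^*$ vanishes, and the product is at least
$\frac8{15}\cdot\frac3{10}=z^2\ge z^{r+s-2}$.
\endofpr

Next we bound the total weight of the choices left open by a haystack. The
bound depends on $i^\circ$ through the factors
\[
\varphi_1(0)=\tfrac{15}{11},\quad \varphi_1(1)=\tfrac{33}{25},\qquad
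\varphi_r(-2)=\tfrac{11}{15},\quad\varphi_r(-3)=\tfrac{25}{33}\quad(r\ge1),
\]
with $\varphi_r(k)=1$ in all other cases.

\begin{lemma}\label{lem:sum}
Let $r,l\ge0$ and $k$ be integers, with $k\ge0$ if $r=0$. Then
\[
S_r(k,l)\ :=\ \sum_{i\ge k,\ j\ge l}z^{(i-k)+(j-l)}\,w_r(i,j)
\ \le\ \tfrac{11}5\,\varphi_r(k).
\]
\end{lemma}

\textsc{Proof}: Note that $\sum_{t\ge1}z^t=\frac23$. For $r\ge1$ and $k<0$ we
have $w_r(k,j)=w_r(k,1)\le w_r(k,0)$ for all $j\ge1$. Splitting off the terms
with $i=k$ therefore gives
\begin{equation}\label{eq:rec}
S_r(k,l)\ \le\ w_r(k,0)+\tfrac23\,w_r(k,1)+\tfrac25\,S_r(k+1,l)\qquad(k<0).
\end{equation}

\textbf{Case 1:} $r=0$. Here
$S_0(0,0)=\frac{59}{45}+\frac12(\frac{25}9-1)=\frac{11}5$, and all other sums
equal $\frac{25}{18}$.
\smallskip

\textbf{Case 2:} $r=1$. For $k\ge1$ let
$U_k:=\sum_{t\ge0}z^t\omega(k+t)=\omega(k)+zU_{k+1}$. Then
\[
U_k=\tfrac{50}{39}\ \ (k\ge4),\qquad U_3=\tfrac{59}{39},\qquad
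U_2<2.076,\qquad U_1<2.117 .
\]
For $k\ge2$ we get $S_1(k,l)\le U_k<\frac{11}5$. Since
$z\,w_1(1,1)=\frac{45}{59}<0.763$, we have
\[
S_1(1,0)=U_1+\tfrac{45}{59}<2.88,\qquad
S_1(1,l)\le\tfrac{225}{118}\quad(l\ge1).
\]
Both are below $\frac{11}5\cdot\frac{33}{25}=2.904$. For $k=0$ the required
bound is $3$, and indeed
\[
S_1(0,0)=1+zU_1+zS_1(1,0)<2.999,\qquad
S_1(0,l)\le U_l+\tfrac{45}{59}<2.88\quad(l\ge1).
\]
Now \eqref{eq:rec} yields in turn the required bounds
\begin{align*}
S_1(-1,l)&\le\tfrac79+\tfrac29+\tfrac65=\tfrac{11}5,\\
S_1(-2,l)&\le\tfrac{17}{25}+\tfrac4{75}+\tfrac{22}{25}=\tfrac{121}{75}
           =\tfrac{11}5\cdot\tfrac{11}{15},\\
S_1(-3,l)&\le1+\tfrac8{375}+\tfrac{242}{375}=\tfrac53
           =\tfrac{11}5\cdot\tfrac{25}{33},\\
S_1(k,l)&\le\tfrac{13}{10}+\tfrac{16}{1875}+\tfrac{22}{25}<\tfrac{11}5
           \qquad(k\le-4,\text{ by induction}).
\end{align*}

\textbf{Case 3:} $r\ge2$. For $k\ge0$ the sum is at most $2$ if $r=2$, and it
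vanishes if $r\ge3$. By \eqref{eq:rec}, $S_r(-1,l)$ is at most
$\frac65+\frac15+\frac45$ or $2+\frac15$ respectively, and both numbers equal
$\frac{11}5$. For $k\le-2$, induction gives
$S_r(k,l)\le\frac8{15}+\frac15+\frac{22}{25}=\frac{121}{75}$, which is the
smallest value of $\frac{11}5\varphi_r$.
\endofpr

It remains to see that the factors $\varphi>1$ of one sweep are cancelled by
factors $\varphi<1$ of the other. Let $\Phi(T)$ be the product of
$\varphi_r(i^\circ)$ over all interior vertices of $T$. Let $X(T)$ be the
number of basic edges that do not lie in $\partial P$ but have their lower end
on $\partial P$.

\begin{lemma}\label{lem:pair}
$\Phi(T)\,\Phi(-T)\le(15/11)^{X(T)+X(-T)}$.
\end{lemma}

\textsc{Proof}: Let $v$ contribute a factor greater than $1$ to $\Phi(T)$, so
that $r=1$ and $i^\circ=k\in\{0,1\}$. Write $y=e_0$, $x=e_1$ and $p=v-y$.

The neighbour of $y$ in the in-fan of $v$ is $x+cy$ for some $c\ge0$, and it is
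higher than $y$. So the triangle $\Gamma$ of $T$ with vertices $v-x-cy$, $p$,
$v$ has middle $p$ and exit $y$. Hence $y$ is an end of an out-fan at $p$; in
particular $[p,v]$ is basic. On the other side of $[p,v]$ lies $\Delta$, whose
start $x+ky$ is higher than $y$. So the first case of \eqref{eq:start} applies
to $\Delta$, and the neighbour of $y$ in the base at $p$ is
\[
b\ =\ x+(k+1)\,y .
\]

If $p\in\partial P$, then $[p,v]$ is counted by $X(T)$. This accounts for at
most $X(T)$ vertices $v$, each with a factor of at most $15/11$.

Let $p$ be interior. As $b$ is higher than $y$, Lemma~\ref{lem:fan}(b) shows
that $y$ is the lower end of the out-base of $p$. In particular $p$ determines
$v$. In $-T$, the in-base of $-p$ therefore begins with $y,b$, and the triangle
with middle $-p$ and entry $y$ is $-\Gamma$. The bottom of $-\Gamma$ is $-v$,
whose out-base is $(y,x)$. By \eqref{eq:start}, the start of $-\Gamma$ is
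\[
x-y\ =\ b-(k+2)\,y .
\]
Thus $-p$ has $r\ge1$ and $i^\circ=-k-2$, and it contributes $1/\varphi_1(k)$
to $\Phi(-T)$. This cancels the factor of $v$.

The same argument applies with $T$ and $-T$ exchanged, and all remaining
factors are at most $1$.
\endofpr

\textsc{Proof of Theorem~\ref{thm:main}:}\\
For a triangulation $T$ let $\pi(T):=\prod_{v\in P\cap\Z^2}\pi_v$, where
\[
\pi_v:=\frac{z^{\,t(\Delta)+t(\Delta')}\,w_r(i,j)}
            {\frac{11}5\,\varphi_r(i^\circ)}\quad(v\text{ interior}),
\qquad
\pi_v:=\prod_{\Delta\text{ with middle }v}(1-z)\,z^{\,t(\Delta)}
\quad(v\in\partial P).
\]
By Lemma~\ref{lem:hay}, the number $\pi_v$ depends only on $H_v$ and on the
triangles with middle $v$, and for fixed $H_v$ different choices of these
triangles have different delays. So the sum of $\pi_v$ over these choices is
at most $1$. For interior $v$ this is Lemma~\ref{lem:sum} with
$(k,l)=(i^\circ,j^\circ)$, and on the boundary it is the geometric series.
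Induction over the lattice points in order of height gives
$\sum_T\pi(T)\le1$. The same holds for $-P$, so
\begin{equation}\label{eq:kraft}
\sum_T\sqrt{\pi(T)\,\pi(-T)}\ \le\ \sum_T\frac{\pi(T)+\pi(-T)}2\ \le\ 1 .
\end{equation}

We bound each term on the left from below. By Euler's formula, $T$ has
$2I+B-2$ triangles and $3I+2B-3$ edges. Exactly $2I$ triangles have an
interior middle, so $B-2$ have their middle on $\partial P$. Each of the $B$
boundary edges is an end of an out-fan, hence basic. So there are
$\sum(s+1)+B+X(T)$ basic edges; here and below, sums and products run over the
interior vertices. By \eqref{eq:delay},
\begin{align*}
t(T)&=I+B-3-X(T)-\textstyle\sum(s-1),\\
t(-T)&=I+B-3-X(-T)-\textstyle\sum(r-1).
\end{align*}
With Lemmas~\ref{lem:reflect} and~\ref{lem:pair} we obtain
\begin{align*}
\pi(T)\,\pi(-T)
&=(1-z)^{2(B-2)}\Big(\frac5{11}\Big)^{2I}\,
  \frac{z^{\,t(T)+t(-T)}\prod w(v)\,w^*(v)}{\Phi(T)\,\Phi(-T)}\\
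&\ge(1-z)^{2(B-2)}\Big(\frac5{11}\Big)^{2I}z^{2(I+B-3)}
  \Big(\frac{11}{15z}\Big)^{X(T)+X(-T)} .
\end{align*}
The last factor is at least $1$. Hence \eqref{eq:kraft} gives
\[
f(P)\ \le\ \Big(\frac{11}{5z}\Big)^{I}(1-z)^{-(B-2)}z^{-(B-3)}
\ =\ \frac25\Big(\frac{11}2\Big)^{I}\Big(\frac{25}6\Big)^{B-2},
\]
which proves the first assertion.

Finally, the $km\times kn$ rectangle is tiled by $k^2$ rectangles of size
$m\times n$, which can be triangulated independently. Thus
\[
f(m,n)^{k^2}\ \le\ f(km,kn)\ \le\ (11/2)^{(km+1)(kn+1)} .
\]
Taking $k^2$-th roots and letting $k\to\infty$ gives $f(m,n)\le(11/2)^{mn}$,
and $\log_2\frac{11}2=2.4594\ldots$
\endofpr

Kaibel and Ziegler \cite{KZ} introduced the limit capacities
\[
c_m:=\lim_{n\to\infty}\frac{\log_2f(m,n)}{mn},\qquad
c:=\lim_{n\to\infty}\frac{\log_2f(n,n)}{n^2}.
\]
Theorem~\ref{thm:main} bounds all of them by $\log_2\frac{11}2$. This is below
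Anclin's bound $3-\frac1m$ for every $m\ge2$; for $m\le5$ the value of $c_m$ is
known exactly or to high precision \cite{KZ,Ore22,Ore24}. For a general
polygon, our bound is smaller than Anclin's whenever $I\ge2B$, while his
remains the better one for polygons with few interior points.

We do not expect $11/2$ to be the true growth rate. The weights were chosen to
keep the arithmetic short, and Lemma~\ref{lem:sum} also counts choices that
are blocked by distant parts of the haystack.

In the other direction, the best lower bound we know of is Orevkov's
$c\ge c_5=2.11801\ldots$ \cite{Ore24}. Together with Theorem~\ref{thm:main} it
gives
\[
2.118\ <\ c\ <\ 2.460,
\]
an interval about half as long as the previous one, which ended at $2.777$.

\begin{thebibliography}{9}\itemsep=0pt
\bibitem{Anc} {\sc E. E. Anclin:} An upper bound for the number of planar
lattice triangulations, {\sl J. Combinatorial Theory, Ser.~A} {\bf 103} (2003),
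383--386; \url{arXiv:math/0212140}.
\bibitem{CMSS} {\sc P. Caputo, F. Martinelli, A. Sinclair \& A. Stauffer:}
Random lattice triangulations: structure and algorithms,
{\sl Ann. Appl. Probab.} {\bf 25} (2015), 1650--1685.
\bibitem{Ful} {\sc W. Fulton:} Introduction to Toric Varieties,
{\sl Princeton University Press}, Princeton 1993.
\bibitem{KZ} {\sc V. Kaibel \& G. M. Ziegler:} Counting lattice triangulations,
in {\sl Surveys in Combinatorics 2003}, Cambridge University Press 2003,
277--307; \url{arXiv:math/0211268}.
\bibitem{MVW} {\sc J. Matou\v sek, P. Valtr \& E. Welzl:} On two encodings of
lattice triangulations, manuscript, 2006.
\bibitem{Ore99} {\sc S. Yu. Orevkov:} Asymptotic number of triangulations with
vertices in $\Z^2$, {\sl J. Combinatorial Theory, Ser.~A} {\bf 86} (1999),
200--203.
\bibitem{Ore22} {\sc S. Yu. Orevkov:} Counting lattice triangulations: Fredholm
equations in combinatorics, {\sl Sb. Math.} {\bf 213} (2022), 1530--1558;
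\url{arXiv:2201.12827}.
\bibitem{Ore24} {\sc S. Yu. Orevkov:} Asymptotics of the number of lattice
triangulations of rectangles of width 4 and 5, 2024; \url{arXiv:2412.17065}.
\bibitem{Wel} {\sc E. Welzl:} The number of triangulations on planar point
sets, in {\sl Graph Drawing 2006}, Lecture Notes in Computer Science
{\bf 4372}, Springer 2007, 1--4.
\end{thebibliography}

\end{document}
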